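\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{defi}[theorem]{Definition}
\newtheorem*{HW}{Hypothesis HW}

\begin{document}

\title[The Sato--Tate conjecture on a short average]{On the Sato--Tate conjecture for Kloosterman sums on a very short average}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming the Riemann Hypothesis for Hasse--Weil L-functions, together with their standard analytic properties, we prove that the Kloosterman sums $S(h,h;p)$, $p\le X$, obey the Sato--Tate law for almost all $h\le(\log X)^{9}$. The Riemann Hypothesis for Dirichlet L-functions and for twists of elliptic curves is enough to show that, for almost all such $h$, each sign occurs for a positive proportion of the primes.
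\end{abstract}
\maketitle

\section{Introduction and statement of results}

\subsection{Statement of main results}
Little is known about the behavior of the Kloosterman sum
\[
S(m,n;p)=\sum_{x\in\F_p^\times}e\Big(\frac{mx+n\overline x}{p}\Big)
\]
as a function of the prime $p$. For $p\nmid n$, Weil's bound allows us to write $S(1,n;p)=2\sqrt p\cos\theta_p(n)$ with $0\le\theta_p(n)\le\pi$. Katz \cite{K1} conjectured that for fixed $n\neq0$ these angles are equidistributed for the measure $d\mu=\frac2\pi\sin^2\theta\,d\theta$. This is the horizontal Sato--Tate conjecture. It says that the discrepancy
\[
D(n;X)=\sup_{I}\Big|\frac{\#\{p\le X:\ p\nmid n,\ \theta_p(n)\in I\}}{\pi(X)}-\mu(I)\Big|,
\]
where $I$ runs over subintervals of $[0,\pi]$, tends to zero as $X\to\infty$. It is not even known that $S(1,1;p)$ changes sign infinitely often. Sign changes are known for almost prime moduli, by work that begins with Fouvry and Michel \cite{FM} and has now reached three prime factors \cite{HLZ}. Drappeau and Maynard \cite{DM} showed that exceptional zeros of Dirichlet L-functions would force cancellation over primes.

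Katz \cite{K2} did prove the vertical law, in which $p$ is large and $n$ runs over $\F_p^\times$. From it one can deduce the horizontal law on average over the parameters, as in the work of Michel \cite{Mi} and Shparlinski \cite{Sh}. The problem is then to make the average as short as possible. Arguments of this type find all their cancellation in the sum over the parameters, and they need the number of parameters to be at least a fixed power of $X$.

In this paper we fix an integer $a\ne0$ and consider the family
\[
S(h,ah;p)=S(1,ah^2;p)\qquad(p\nmid h),\qquad 1\le h\le H.
\]
Thus we keep the function $x+a/x$ and vary the additive character. For this family, completing the sum over $h$ gives the Sato--Tate law in the mean when $H>X^{1/2+\eps}$, and for almost all $h$ when $H>X^{1+\eps}$. We show that a power of $\log X$ suffices, provided that Hasse--Weil L-functions have their expected analytic properties and satisfy the Riemann Hypothesis. This assumption is stated precisely in Section \ref{sec:review} as Hypothesis HW.

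\begin{theorem}\label{thm:main}
Assume Hypothesis HW and fix $\delta,\eps>0$. Then for $2\le H\le X$ we have
\[
\#\{1\le h\le H:\ D(ah^2;X)>\delta\}\ll H^{1/2+\eps}(\log X)^4.
\]
\end{theorem}

The right side is $o(H)$ as soon as $H\ge(\log X)^{A}$ with a fixed $A>8$. The saving is large enough that one set of $h$ serves for a long range of $X$.

\begin{coro}\label{cor:uniform}
Assume Hypothesis HW. As $h\to\infty$ through a suitable set of integers of density one,
\[
\sup\{D(ah^2;X):\ 2h\le X\le\exp(h^{1/11})\}\longrightarrow0 .
\]
\end{coro}

The question of signs involves only L-functions whose analytic continuation is known.

\begin{theorem}\label{thm:signs}
Fix $\delta,\eps>0$ and let $2\le H\le X$. The Riemann Hypothesis for Dirichlet L-functions implies that
\begin{equation}\label{eq:first}
\sum_{h\le H}\Big|\sum_{p\le X}\frac{S(h,ah;p)}{\sqrt p}\log p\Big|^2\ll H^{1/2+\eps}X^2(\log X)^4 .
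\end{equation}
Assume in addition the Riemann Hypothesis for the Dirichlet twists of L-functions of elliptic curves over $\Q$. Then, for all but $O(H^{1/2+\eps}(\log X)^4)$ integers $1\le h\le H$, the sum $S(h,ah;p)$ takes each sign for at least $(\frac18-\delta)\pi(X)$ primes $p\le X$.
\end{theorem}

These results do not prove Katz's conjecture for any fixed parameter, since for bounded $H$ the estimates are weaker than trivial. They also concern the parameters $n=ah^2$, and not all $n$ in an interval.

\subsection{Overview of the proof}
The theorems above come from a mean square estimate for a general class of exponential sums. For a finite field $k$ of characteristic $p$, put $\psi_k(x)=e(\operatorname{Tr}_{k/\F_p}(x)/p)$.

\begin{defi}\label{def:adm}
Let $V_1,\dots,V_s$ be affine schemes of finite type over $\Z$, let $f_\nu$ be a regular function on $V_\nu$, and let $n_1,\dots,n_s$ and $w\ge0$ be integers. Set $K(0;k)=0$,
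\begin{equation}\label{eq:shape}
K(h;k)=|k|^{-w/2}\sum_{\nu}n_\nu\sum_{x\in V_\nu(k)}\psi_k(hf_\nu(x))\qquad(h\in k^\times),
\end{equation}
and
\begin{equation}\label{eq:lambda}
\lambda(t;k)=|k|^{-1/2}\sum_{h\in k}K(h;k)\psi_k(-ht)\qquad(t\in k).
\end{equation}
We call $K$ admissible if there is a $p_0$ such that $K(h;k)$ and $\lambda(t;k)$ are bounded uniformly over all $h$, $t$ and all finite fields $k$ of characteristic greater than $p_0$. For $h\in\Z$ we write $K(h;p)=K(h\bmod p;\F_p)$ if $p>p_0$, and $K(h;p)=0$ otherwise.
\end{defi}

Admissibility is a purely vertical condition, of the kind supplied by Deligne's theorem. The next result turns it into horizontal cancellation.

\begin{theorem}\label{thm:general}
Assume Hypothesis HW and let $K$ be admissible. Then for $2\le H\le X$ and $\eps>0$,
\begin{equation}\label{eq:meansquare}
\sum_{h\le H}\Big|\sum_{p\le X}K(h;p)\log p\Big|^2\ll_{K,\eps}H^{1/2+\eps}X^2(\log X)^4 .
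\end{equation}
\end{theorem}

The exponent $\frac12$ cannot be lowered in this generality. The normalized quadratic Gauss sum is admissible, and for it each square $h$ contributes $\gg X^2$.

No L-function is known to have coefficients $K(h;p)$, so the Riemann Hypothesis does not apply directly. The Fourier transform $\lambda(t;p)$, on the other hand, counts points on the fibers $f_\nu=t$. For the normalized sum $S(h,ah;p)/\sqrt p$ it is essentially the Legendre symbol of $t^2-4a$. Poisson summation takes the form
\[
\sum_h\phi\Big(\frac hH\Big)K(h;p)=\frac H{\sqrt p}\sum_{u\in\Z}\lambda(u;p)\,\widehat\phi\Big(-\frac{Hu}p\Big).
\]
For $p$ of size $X$ there are about $X/H$ terms on the right. If each of them has square-root cancellation over $p$, the total is about $X$ instead of $HX$. For $S(h,h;c)$ this transformation is familiar from the work of Kuznetsov and Bykovskii on closed geodesics; see \cite{By}, \cite{SY}. The use of Hasse--Weil L-functions to sum complete exponential sums over the modulus goes back to Hooley \cite{Ho}; see also \cite{HB}.

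This argument bounds only the mean over $h$, and the mean does not detect any variation with $p$. To reach the mean square we must insert $e(-h\alpha)$ for an arbitrary real $\alpha$. The dual variable then lies near $\alpha p$ and moves with $p$, so that a given $u$ meets only a short interval of primes. The remedy is to approximate $\alpha$ by a fraction $b/q$ with $q\le\sqrt H$ and to use the variable $j=qu-bp$. Then $\lambda(u;p)$ is a coefficient attached to the fiber over the \emph{rational} point $j/q$, and $p$ runs through a progression modulo $q$. The cost is a factor $q$ in the number of terms. A factor $\sqrt q$ is recovered by taking the mean square over $b$, and this accounts for the $H^{1/2}$ in \eqref{eq:meansquare}.

Some fibers may have L-functions with a pole, and for these there is no cancellation at all. We show by the large sieve that they are just rare enough.

\subsection{Further applications}
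For a single prime modulus, the general estimates for sums of trace functions over an interval require its length to exceed $\sqrt p$; see \cite{FKMRRS}. For almost all primes, Theorem \ref{thm:general} gives the vertical law in intervals whose length is a power of the logarithm.

\begin{theorem}\label{thm:vertical}
Assume Hypothesis HW. Let $X\to\infty$ and $(\log X)^9\le H\le X$. For all but $o(\pi(X))$ primes $p\le X$, the angles $\theta_p(ah^2)$ with $1\le h\le H$ and $p\nmid ah$ have discrepancy $o(1)$ with respect to $\mu$.
\end{theorem}

When the variety has dimension zero the method needs no L-functions.

\begin{prop}\label{prop:roots}
Let $f\in\Z[x]$ be irreducible of degree at least $2$. Unconditionally, for $2\le H\le X$,
\[
\sum_{h\le H}\Big|\sum_{p\le X}\log p\sum_{\substack{\nu\bmod p\\ f(\nu)\equiv0}}e\Big(\frac{h\nu}p\Big)\Big|^2\ll_{f,\eps} H^{1/2+\eps}X^2(\log X)^4 .
\]
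\end{prop}

For quadratic $f$, cancellation for each fixed $h$ is due to Duke, Friedlander and Iwaniec \cite{DFI} and to T\'oth \cite{To}.

\subsection{Organization of the paper}
Section \ref{sec:review} states Hypothesis HW and the prime number theorem that follows from it. In Section \ref{sec:fourier} we apply this to $\lambda(t;p)$ and make the necessary calculations with Kloosterman sums. Theorem \ref{thm:general} is proved in Section \ref{sec:proof}, and the other results are deduced in Section \ref{sec:angles}. Implied constants may depend on $a$, $\delta$, $\eps$ and the family $K$.

\section{Review of Hasse--Weil L-functions}\label{sec:review}
Let $W$ be a smooth projective variety over $\Q$, not necessarily geometrically connected. Let $H^i(W)$ denote its $i$-th $\ell$-adic cohomology group over $\overline\Q$. At a prime $p$ of good reduction put
\[
a_i(W,p)=p^{-i/2}\operatorname{Tr}\big(\mathrm{Frob}_p\mid H^i(W)\big).
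\]
By Deligne \cite{D1} the eigenvalues of Frobenius have modulus $p^{i/2}$, so $|a_i(W,p)|\le\dim H^i(W)$. For a primitive Dirichlet character $\chi$ we form the L-function of $H^i(W)\otimes\chi$, with the Euler factors, conductor and gamma factors prescribed by Serre \cite{Se}. We normalize it to have central point $\frac12$, so that its coefficient at a good prime is $a_i(W,p)\chi(p)$. The following combines the conjectures of \cite{Se} and \cite{Ta} with the Riemann Hypothesis.

\begin{HW}
For all $W$, $i$ and $\chi$ the following hold.
\begin{enumerate}
\item The Euler factor and the conductor exponent at each prime $p$ are independent of $\ell\ne p$, and the normalized local roots have modulus at most $1$.
\item The completed L-function is meromorphic of order one, satisfies the expected functional equation, and is holomorphic away from $s=0,1$. It is entire unless $i$ is even and the trivial representation is a constituent of $H^i(W)(i/2)\otimes\chi$ for every $\ell$.
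\item The zeros of the completed L-function lie on $\operatorname{Re}s=\frac12$.
\end{enumerate}
\end{HW}

Parts (1) and (2) are classical for Dirichlet L-functions. For $H^1$ of an elliptic curve they follow from modularity \cite{BCDT} and \cite{Ca}.

\begin{lemma}\label{lem:PNT}
Suppose $W$ has good reduction at all primes not dividing $N\geq 1$, and put $d=\dim H^i(W)$. Let $\chi$ be a character modulo $q$, and assume Hypothesis HW for $W$, $i$ and the primitive character inducing $\chi$. Then for $x\ge1$,
\[
\sum_{p\le x,\ p\nmid N}a_i(W,p)\chi(p)\log p=rx+O\big(x^{1/2}\log^2(2xNq)\big),
\]
where $r$ is an integer with $0\le r\le d$. There is an integer $m\geq1$ such that $r=0$ unless $\chi^m$ is principal. Both $m$ and the implied constant depend only on $i$ and $d$.
\end{lemma}

\begin{proof}
We first bound the Swan conductor of $H^i(W)$ at a prime $p$. Take $\ell\in\{2,3\}$ different from $p$ and choose a Galois stable lattice. The wild inertia group is pro-$p$, while the kernel of $GL_d(\Z_\ell)\to GL_d(\F_\ell)$ is pro-$\ell$. Hence a ramification group $G^u$ with $u>0$ acts trivially as soon as it acts trivially modulo $\ell$. If $p>3^{d^2}$, the Swan conductor is therefore zero. For each smaller $p$ there are only finitely many extensions of $\Q_p$ of degree at most $3^{d^2}$. So $G^u$ acts trivially for $u\ge u_0(d)$, and the Swan conductor is at most $du_0(d)$.

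It follows that the conductor of $H^i(W)\otimes\chi$ is at most $(Nq)^{O_d(1)}$. The parameters of the gamma factors are $O_i(1)$. By Theorem 5.15 of \cite{IK}, an L-function of degree $d$ and analytic conductor $\mathfrak q$ satisfying (1)--(3) obeys the prime number theorem with main term $rx$ and error $O(x^{1/2}\log (2x)\log(x^d\mathfrak q))$, where $r$ is the order of its pole at $s=1$. Higher prime powers and primes dividing $Nq$ can be absorbed into the stated error. This proves the formula, and letting $x\to\infty$ gives $r\le d$.

If $r\neq0$, then by (2) each nonzero value of $\chi$ is an eigenvalue of a matrix in $GL_d(\Q_2)$. Only finitely many roots of unity have degree at most $d$ over $\Q_2$, and we let $m$ be a common multiple of their orders.
\end{proof}

The fibers that concern us are affine and may be singular. The next lemma replaces them by smooth projective ones.

\begin{lemma}\label{lem:resolve}
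Let $V$ be an affine scheme of finite type over $\Z[t]$. There are a nonzero polynomial $\Delta\in\Z[t]$, finitely many smooth projective schemes $W_\sigma$ over $\Z[t,1/\Delta]$, and integers $c_\sigma$, such that
\[
\#V_t(k)=\sum_\sigma c_\sigma\,\#W_{\sigma,t}(k)
\]
for every finite field $k$ and every $t\in k$ with $\Delta(t)\ne0$.
\end{lemma}

\begin{proof}
By resolution of singularities \cite{Hi} and induction on the dimension, the Grothendieck group of varieties over $\Q(t)$ is generated by smooth projective varieties. Write the class of the generic fiber of $V$ in terms of these. The resulting identity involves finitely many varieties, isomorphisms, and decompositions into a closed subset and its complement. All of these extend over $\Z[t,1/\Delta]$ for a suitable $\Delta$, and so does smoothness. Now specialize and count points.
\end{proof}

\section{The Fourier transform at rational points}\label{sec:fourier}

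\subsection{General families}
Let $K(\,\cdot\,;p)$ be any family of functions on the fields $\F_p$, and define $\lambda(\,\cdot\,;p)$ as in \eqref{eq:lambda}. For a rational number $t=j/q$ in lowest terms, with $q\geq 1$, put $\|t\|=\max(|j|,q)$. We set $\lambda(t;p)=\lambda(j\overline q;p)$ if $p\nmid q$, and $\lambda(t;p)=0$ if $p\mid q$. The following definition records everything that Section \ref{sec:proof} uses.

\begin{defi}\label{def:reg}
The family $K$ is regular if it is uniformly bounded, $K(0;p)=0$ for all $p$, and there are a finite set $T\subset\Q$ containing $0$ and an integer $m\ge1$ with the following properties. For $t\in T$, the sequence $\lambda(t;p)$ is bounded. For $t=j/q\notin T$, $\chi$ modulo $q$ and $x\ge1$, we have uniformly
\begin{equation}\label{eq:reg}
\sum_{p\le x}\lambda(t;p)\chi(p)\log p=r(t,\chi)x+O\big(x^{1/2}\log^2(2x\|t\|)\big),
\end{equation}
where $r(t,\chi)$ is a bounded integer that vanishes unless $\chi^m$ is principal.
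\end{defi}

\begin{prop}\label{prop:admreg}
Under Hypothesis HW, every admissible family is regular.
\end{prop}

\begin{proof}
Orthogonality of additive characters gives
\[
|k|^{(w+1)/2}\lambda(t;k)=\sum_\nu n_\nu\Big(|k|\,\#\{x\in V_\nu(k):f_\nu(x)=t\}-\#V_\nu(k)\Big).
\]
The two terms in parentheses count the points in the fibers of $V_\nu\times\mathbb A^1$ under the maps $(x,y)\mapsto f_\nu(x)$ and $(x,y)\mapsto y$. So Lemma \ref{lem:resolve} provides $\Delta$, $W_\sigma$ and $c_\sigma$ with
\begin{equation}\label{eq:count}
|k|^{(w+1)/2}\lambda(t;k)=\sum_\sigma c_\sigma\,\#W_{\sigma,t}(k)\qquad(\Delta(t)\ne0).
\end{equation}
The Betti numbers of $W_{\sigma,t}$ do not depend on $t$ or $k$.

Fix $p>p_0$ and $t\in\F_p$ with $\Delta(t)\neq0$, and take $k=\F_{p^n}$. By the Lefschetz trace formula, the right side of \eqref{eq:count} is $\sum_\gamma c(\gamma)\gamma^n$. Here $\gamma$ runs over the distinct Frobenius eigenvalues of all the $W_{\sigma,t}$, and the $c(\gamma)$ are integers. Admissibility bounds this sum by $O(p^{n(w+1)/2})$ for every $n$. Thus the rational function $\sum_\gamma c(\gamma)/(1-\gamma z)$ has no pole in $|z|<p^{-(w+1)/2}$, and so $c(\gamma)=0$ whenever $|\gamma|>p^{(w+1)/2}$. Eigenvalues on $H^i$ have modulus $p^{i/2}$, so the case $n=1$ gives
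\begin{equation}\label{eq:top}
\lambda(t;p)=(-1)^{w+1}\sum_\sigma c_\sigma\,a_{w+1}(W_{\sigma,t},p)+O(p^{-1/2}),
\end{equation}
uniformly in $t$ and $p$.

Let $T$ consist of $0$ and the rational roots of $\Delta$. For $t=j/q\notin T$ put $N=|q^{1+\deg\Delta}\Delta(j/q)|$. This is a positive integer with $\log N\ll\log(2\|t\|)$. The varieties $W_{\sigma,t}$ over $\Q$ have good reduction outside $N$, and \eqref{eq:top} holds for all $p>p_0$ not dividing $N$. The other primes contribute $O(\log (2N))$ to the sum in \eqref{eq:reg}, because $\lambda$ is bounded. The error in \eqref{eq:top} contributes $O(x^{1/2})$. Lemma \ref{lem:PNT} now gives \eqref{eq:reg}.
\end{proof}

\subsection{Calculations with Kloosterman sums}
Let $U_n$ be the polynomial with $U_n(2\cos\theta)=\sin((n+1)\theta)/\sin\theta$. For $h\in k^\times$ put
\[
S(h;k)=\sum_{x\in k^\times}\psi_k\big(h(x+a/x)\big),\qquad K_n(h;k)=U_n\big(|k|^{-1/2}S(h;k)\big),
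\]
and let $K_n(0;k)=0$. Thus $K_n(h;p)=U_n(2\cos\theta_p(ah^2))$ for large $p$ not dividing $h$.

\begin{lemma}\label{lem:adm}
For $n\ge1$ the family $K_n$ is admissible. If $u$ and $v$ are distinct positive integers, then $K_n(uh;k)K_n(vh;k)$ is also admissible.
\end{lemma}

\begin{proof}
We have
\[
|k|^{n/2}K_n(h;k)=\sum_{0\le i\le n/2}(-1)^i\binom{n-i}{i}|k|^iS(h;k)^{n-2i},
\]
and $|k|^iS(h;k)^{n-2i}$ is an exponential sum over $\mathbb A^i\times\mathbb G_m^{n-2i}$. So $K_n$ has the shape \eqref{eq:shape} with $w=n$, and the product has this shape with $w=2n$. Both are bounded, by Weil's estimate.

To bound the Fourier transforms, let $p\nmid 2a$ and let $\mathcal F$ be the pullback of the normalized Kloosterman sheaf by $h\mapsto ah^2$. We use the following facts from \cite{K2} (Theorems 4.1.1 and 11.1, and \S10.4). The sheaf $\mathcal F$ is lisse of rank two on $\mathbb G_m$ and pure of weight zero. It has trivial determinant and trace function $-K_1$. Its geometric monodromy group is $SL_2$. It is tame at $0$, and wild inertia at $\infty$ acts through the two Artin--Schreier characters $\mathcal L_{\psi(\pm2\sqrt a\,h)}$.

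The sheaf $\mathcal F_n=\operatorname{Sym}^n\mathcal F$ is therefore geometrically irreducible and self-dual, of rank $n+1\ge2$. Its trace function is $(-1)^nK_n$. Let $\mathcal G$ be either of the sheaves
\[
\mathcal F_n\otimes\mathcal L_{\psi(-th)},\qquad [\times u]^*\mathcal F_n\otimes[\times v]^*\mathcal F_n\otimes\mathcal L_{\psi(-th)} .
\]
It is tame at $0$, and its breaks at $\infty$ are at most $1$. If $H^2_c(\mathcal G)=0$, the Euler--Poincar\'e formula gives $\dim H^1_c(\mathcal G)\le\operatorname{rank}\mathcal G$. Deligne's theorem \cite{D2} then gives $|\lambda(t;k)|\le\operatorname{rank}\mathcal G$.

For the first sheaf, $H_c^2$ vanishes by irreducibility. For the second, its nonvanishing would give a geometric isomorphism between $[\times u]^*\mathcal F_n$ and $[\times v]^*\mathcal F_n\otimes\mathcal L_{\psi(-th)}$. On restricting to wild inertia at $\infty$, we would find that the multisets
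\[
\{2\sqrt a\,uc\}\quad\text{and}\quad\{2\sqrt a\,vc-t\},\qquad c=-n,-n+2,\dots,n,
\]
coincide in $\overline\F_p$. For $p>n+2$, comparing their sums gives $t=0$. Comparing the sums of squares then gives $p\mid 4a(u^2-v^2)n(n+1)(n+2)/3$, which fails for large $p$.
\end{proof}

For $n=1$ and $n=2$ the fibers can be written down.

\begin{lemma}\label{lem:explicit}
The Riemann Hypothesis for Dirichlet L-functions implies that $K_1$ is regular. The Riemann Hypothesis for the Dirichlet twists of L-functions of elliptic curves over $\Q$ implies that $K_2$ is regular.
\end{lemma}

\begin{proof}
Let $\lambda_n$ be the Fourier transform of $K_n$, and let $p$ be large. The equation $x+a/x=t$ has $N_1(t)=1+(\frac{t^2-4a}{p})$ solutions in $\F_p^\times$. Hence
\[
\lambda_1(t;p)=N_1(t)-\frac{p-1}p=\Big(\frac{t^2-4a}p\Big)+\frac1p .
\]
Put $g_t(z)=(z^2-4a)((t-z)^2-4a)$. The equation $x+a/x+y+a/y=t$ has
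\[
N_2(t)=\sum_{z\bmod p}N_1(z)N_1(t-z)=p-2+\sum_{z\bmod p}\Big(\frac{g_t(z)}p\Big)
\]
solutions. When $t(t^2-16a)\neq0$ the monic quartic $g_t$ is separable. The smooth model $E_t$ of $y^2=g_t(z)$ is then an elliptic curve with two rational points at infinity, and the last sum equals $-1-\sqrt p\,a_1(E_t,p)$. Since $K_2=K_1^2-1$ on $\F_p^\times$, we obtain
\[
\lambda_2(t;p)=\frac1{\sqrt p}\Big(N_2(t)-\frac{(p-1)^2}p+1\Big)=-a_1(E_t,p)-p^{-3/2}.
\]

Let $T$ be the set of rational roots of $\Delta(t)=2at(t^2-4a)(t^2-16a)$. These two formulas take the place of \eqref{eq:top}, and the last paragraph of the proof of Proposition \ref{prop:admreg} applies. For $\lambda_1$ we need Lemma \ref{lem:PNT} with $i=0$, for a point and for the scheme $x^2-tx+a=0$. The L-functions involved are products of Dirichlet L-functions. For $\lambda_2$ we need it with $i=1$ and $W=E_t$. In these cases only part (3) of Hypothesis HW is unproved.
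\end{proof}

\section{The proof of Theorem \ref{thm:general}}\label{sec:proof}

\subsection{Outline of the proof}
In view of Proposition \ref{prop:admreg}, it is enough to prove the following unconditional statement.

\begin{prop}\label{prop:analytic}
The estimate \eqref{eq:meansquare} holds for every regular family $K$.
\end{prop}

We express the mean square as an integral over the circle and apply Poisson summation on each Farey arc. The result splits into three parts. These come from the points of $T$, from the remainder in \eqref{eq:reg}, and from the polar term in \eqref{eq:reg}.

\subsection{Preliminary reductions}
The primes $p\le XH^{-1/4}$ contribute $O(H^{1/2}X^2)$ to \eqref{eq:meansquare}. Divide the other primes into $O(\log H)$ intervals $(P,P']$ with
\[
XH^{-1/4}\le P<P'\le\min(2P,X).
\]
By Cauchy's inequality it suffices to treat one interval. Put
\[
\kappa(h)=\sum_{P<p\le P'}K(h;p)\log p\quad(h\in\Z),\qquad Q=H^{1/2}.
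\]
Note that $P\ge H^{3/4}\ge Q$.

Fix a Schwartz function $\phi$ with $|\phi|\ge1$ on $[0,1]$, whose Fourier transform $\widehat\phi(\xi)=\int\phi(x)e(-x\xi)\,dx$ is supported in $[-1,1]$. Set
\[
F(\alpha)=\sum_{h\in\Z}\phi\Big(\frac hH\Big)\kappa(h)e(-h\alpha).
\]
Parseval's identity and Dirichlet's approximation theorem give
\begin{equation}\label{eq:farey}
\sum_{h\le H}|\kappa(h)|^2\le\int_0^1|F(\alpha)|^2d\alpha\le\sum_{q\le Q}\int_{|\beta|\le\frac1{qQ}}\ \sum_{\substack{b\bmod q\\(b,q)=1}}\Big|F\Big(\frac bq+\beta\Big)\Big|^2d\beta .
\end{equation}

\subsection{Summing over $h$}
Insert the expansion $K(h;p)=p^{-1/2}\sum_{u\bmod p}\lambda(u;p)e(hu/p)$ and apply Poisson summation. This yields
\[
F(\alpha)=H\sum_{P<p\le P'}\frac{\log p}{\sqrt p}\sum_{u\in\Z}\lambda(u;p)\,\widehat\phi\Big(H\Big(\alpha-\frac up\Big)\Big).
\]
Take $\alpha=b/q+\beta$ and put $j=qu-bp$. As $u$ runs over $\Z$, the integer $j$ runs over the class $-bp$ modulo $q$. Since $p>Q\ge q$, this class is coprime to $q$. Moreover
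\[
\lambda(u;p)=\lambda(j/q;p),\qquad\alpha-\frac up=\beta-\frac j{qp}.
\]
We detect the congruence $j\equiv-bp\pmod q$ with characters, and obtain
\[
F\Big(\frac bq+\beta\Big)=\frac1{\varphi(q)}\sum_{\chi\bmod q}\chi(-b)\,G(\chi,\beta),
\]
where
\begin{equation}\label{eq:G}
G(\chi,\beta)=H\sum_{(j,q)=1}\overline\chi(j)\sum_{P<p\le P'}\lambda(j/q;p)\chi(p)(\log p)\,g_j(p)
\end{equation}
and
\[
g_j(x)=x^{-1/2}\,\widehat\phi\Big(H\beta-\frac{Hj}{qx}\Big).
\]
The function $G$ does not depend on $b$. By orthogonality, the right side of \eqref{eq:farey} equals
\[
\mathcal I(G):=\sum_{q\le Q}\frac1{\varphi(q)}\sum_{\chi\bmod q}\int_{|\beta|\le\frac1{qQ}}|G(\chi,\beta)|^2\,d\beta .
\]

Set $R=1+H|\beta|$ and $J=2qPR/H$. In the range of integration,
\begin{equation}\label{eq:ranges}
qR\le2Q,\qquad J\le4X .
\end{equation}

\begin{lemma}\label{lem:weight}
The function $g_j$ vanishes on $[P,P']$ unless $|j|\le J$. Its supremum and its total variation on this interval are $O(P^{-1/2})$. Moreover
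\[
\int_P^{P'}|g_j(x)|\,dx\ll P^{1/2}R^{-1}.
\]
\end{lemma}

\begin{proof}
If $g_j(x)\ne0$ then $H|\beta|-1\le H|j|/(qx)\le H|\beta|+1$, which gives the first claim. The argument of $\widehat\phi$ is monotonic in $x$, which gives the second. The third follows from the second if $H|\beta|\le2$. If $H|\beta|>2$, the inequalities above confine $x$ to an interval whose endpoints have ratio $1+O(1/R)$.
\end{proof}

Let $G_0$ be the part of \eqref{eq:G} with $j/q\in T$. In the other terms we have $0<|j|\le J$, and so $\|j/q\|\le4X$. For these terms we apply \eqref{eq:reg} and partial summation. By Lemma \ref{lem:weight}, the sum over $p$ equals
\[
r(j/q,\chi)\int_P^{P'}g_j(x)\,dx+O(\log^2X).
\]
Accordingly we write $G=G_0+G_1+G_2$, where $G_1$ collects the error terms and $G_2$ collects the integrals. Then $\mathcal I(G)\ll\mathcal I(G_0)+\mathcal I(G_1)+\mathcal I(G_2)$.

\subsection{Estimating the remainder terms}
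Only $O(1)$ pairs $(j,q)$ occur in $G_0$, and for each of them $\lambda(j/q;p)$ is bounded. As a function of $\beta$, the weight $g_j(p)$ has $L^2$ norm $O((HP)^{-1/2})$. Minkowski's inequality gives
\begin{equation}\label{eq:I0}
\mathcal I(G_0)\ll\big(HP(HP)^{-1/2}\big)^2=HP .
\end{equation}

There are at most $2J$ values of $j$ in $G_1$. So by \eqref{eq:ranges},
\[
G_1\ll HJ\log^2X\ll QP\log^2X .
\]
Therefore
\begin{equation}\label{eq:I1}
\mathcal I(G_1)\ll\sum_{q\le Q}\frac1{qQ}\,Q^2P^2\log^4X\ll H^{1/2}(\log H)P^2\log^4X .
\end{equation}

\subsection{Estimating the polar term}
A pole is already visible in the sum over rather small primes, and this allows us to count the poles with the large sieve.

\begin{lemma}\label{lem:poles}
Let $q\le X$ and $0<J\le4X$, and let $\chi$ be a character modulo $q$. Let $\mathcal N$ be the number of $j$ with $|j|\le J$, $(j,q)=1$, $j/q\notin T$ and $r(j/q,\chi)\ne0$. Then
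\[
\mathcal N\ll J^{1/2}\log X+\log^5X .
\]
\end{lemma}

\begin{proof}
Put $y=\max(J^{1/2},C\log^4X)$ with $C$ a large constant. For $j\in\Z$ let
\[
\Sigma(j)=\sum_{p\le y}\frac{\chi(p)\log p}{\sqrt p}\sum_{h=1}^{p-1}K(qh;p)\,e\Big(-\frac{hj}p\Big).
\]
When $(j,q)=1$ this is the left side of \eqref{eq:reg} with $t=j/q$ and $x=y$. For $C$ large, the error term there is at most $y/2$. Since $r(j/q,\chi)$ is an integer, every $j$ counted by $\mathcal N$ satisfies $|\Sigma(j)|\ge y/2$.

The fractions $h/p$ are distinct and are spaced at least $y^{-2}$ apart modulo $1$. The large sieve inequality (\cite{IK}, Theorem 7.7) and the boundedness of $K$ give
\[
\sum_{|j|\le J}|\Sigma(j)|^2\ll(J+y^2)\sum_{p\le y}\log^2p\ll y^3\log y .
\]
Hence $\mathcal N\ll y\log y$, as required.
\end{proof}

Lemmas \ref{lem:weight} and \ref{lem:poles} give
\[
|G_2|^2\ll\frac{H^2P}{R^2}\big(J\log^2X+\log^{10}X\big)\ll\frac{qHP^2}{R}\log^2X+\frac{H^2P}{R^2}\log^{10}X .
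\]
Over $|\beta|\le1/(qQ)$, the integrals of $R^{-1}$ and $R^{-2}$ are $O(H^{-1}\log H)$ and $O(H^{-1})$ respectively. Also $G_2$ vanishes unless $\chi^m$ is principal. Such characters number $O(q^{\eps/2})$, so they form a proportion $O(q^{\eps-1})$ of the characters modulo $q$. Consequently
\begin{align*}
\mathcal I(G_2)&\ll\sum_{q\le Q}q^{\eps-1}\big(qP^2\log H\log^2X+HP\log^{10}X\big)\\
&\ll H^{1/2+\eps}X^2\log^2X+H^{1+\eps}X\log^{10}X .
\end{align*}
Since $H\le X$, this bound, \eqref{eq:I0} and \eqref{eq:I1} are all $O(H^{1/2+\eps}X^2\log^4X)$. This proves Proposition \ref{prop:analytic}, and with it Theorem \ref{thm:general}.

\section{The distribution of the angles}\label{sec:angles}
The functions $U_n(2\cos\theta)$, $n\ge0$, span a dense subspace of $C[0,\pi]$, and those with $n\ge1$ have $\mu$-integral zero. Since $\mu$ has no atoms, a compactness argument gives the following form of Weyl's criterion.

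\medskip
\noindent(W)\quad \emph{For each $\delta>0$ there are $n_0$ and $\eta>0$ with the following property. If a probability measure $\nu$ on $[0,\pi]$ satisfies $|\int U_n(2\cos\theta)\,d\nu|\le\eta$ for $1\le n\le n_0$, then $|\nu(I)-\mu(I)|\le\delta/2$ for every interval $I$.}
\medskip

The weight $\log p$ will be removed by means of the estimate
\begin{equation}\label{eq:unweight}
\sum_{p\le X}\Big|\frac1{\pi(X)}-\frac{\log p}X\Big|=o(1),
\end{equation}
which follows from the prime number theorem. We may assume throughout that $X$ is large.

\subsection{The proofs of Theorem \ref{thm:main} and Corollary \ref{cor:uniform}}
Take $n_0$ and $\eta$ from (W). By Lemma \ref{lem:adm} we may apply Theorem \ref{thm:general} to $K_1,\dots,K_{n_0}$. Together with \eqref{eq:unweight}, this shows that
\begin{equation}\label{eq:small}
\Big|\frac1{\pi(X)}\sum_{p\le X}K_n(h;p)\Big|\le\frac\eta2\qquad(1\le n\le n_0)
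\end{equation}
for all but $O(H^{1/2+\eps}\log^4X)$ values of $h\le H$. Only $O(\log X)$ primes satisfy $p\le p_0$ or $p\mid ah$. So for these $h$ the criterion (W) gives $D(ah^2;X)\le\delta$, and Theorem \ref{thm:main} follows.

For the corollary, fix $\delta>0$ and let $H$ be large. Apply the theorem at each of the $O(H^{1/11})$ points $X_l=H(1+\delta)^l$, $l\geq 0$, not exceeding $\exp(H^{1/11})$. The total number of exceptional $h\le H$ is
\[
\ll H^{1/11}\cdot H^{1/2+4/11+\eps}=H^{21/22+\eps}.
\]
For $X_l\le X\le X_{l+1}$ the prime number theorem gives $D(ah^2;X)\le D(ah^2;X_l)+2\delta$. Hence the supremum in the corollary is at most $3\delta$ for all but $o(H)$ integers $h\in(H/2,H]$. Letting $\delta$ tend to zero sufficiently slowly as $H$ runs through the powers of two completes the proof.

\subsection{The proof of Theorem \ref{thm:signs}}
By Lemma \ref{lem:explicit} and Proposition \ref{prop:analytic}, the estimate \eqref{eq:meansquare} holds for $K_1$ and for $K_2$ under the respective hypotheses. The inner sum in \eqref{eq:first} differs from that for $K_1$ only at the primes $p\le p_0$ and $p\mid h$. These contribute $O(\sqrt H\log H)$ for each $h$, and hence $O(H^2\log^2H)$ to the mean square. This proves \eqref{eq:first}.

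Outside the stated exceptional set, \eqref{eq:small} holds with $n_0=2$ and $\eta=\delta$. For $x\in[-2,2]$ the quantity $x^2\pm2x$ is at most $8$, and it is nonpositive unless $\pm x>0$. Also $K_1^2=1+K_2$ at all but $O(\log X)$ primes. Therefore
\begin{align*}
8\,\#\{p\le X:\pm K_1(h;p)>0\}&\ge\sum_{p\le X}\big(K_1(h;p)^2\pm2K_1(h;p)\big)\\
&\ge(1-2\delta)\pi(X).
\end{align*}

\subsection{The proof of Theorem \ref{thm:vertical}}
Write $\mathbb E$ for the average over the primes $p\le X$. Fix $n\ge1$ and put $A(p)=H^{-1}\sum_{h\le H}K_n(h;p)$. By (W) it suffices to prove that $\mathbb E|A(p)|\to0$. We use the device of Daboussi and K\'atai \cite{Ka}.

Fix a large power of two $Z$, let $u$ and $v$ denote primes not exceeding $Z$, and put $\mathcal L=\sum_u1/u$. The Tur\'an--Kubilius inequality states that $\sum_{h\le H}(\sum_{u\mid h}1-\mathcal L)^2\ll H\mathcal L$ for large $H$. It follows that
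\[
A(p)=\frac1{H\mathcal L}\sum_{L}A_L(p)+O(\mathcal L^{-1/2}),\qquad A_L(p)=\sum_{L<u\le2L}\ \sum_{h\le H/u}K_n(uh;p),
\]
where $L$ runs over $1,2,4,\dots,Z/2$. By Cauchy's inequality in $h$,
\[
\mathbb E|A_L(p)|^2\le\frac HL\sum_{L<u,v\le2L}\ \sum_{h\le H/\max(u,v)}\mathbb E\,K_n(uh;p)K_n(vh;p).
\]
The terms with $u=v$ contribute $O(H^2/L)$. For $u\ne v$ the product is admissible by Lemma \ref{lem:adm}. Theorem \ref{thm:general}, Cauchy's inequality and \eqref{eq:unweight} then bound the sum over $h$ by $O_Z(H^{3/4+\eps}\log^2X)+o(H)$. This is $o(H)$, because $\log^2X\le H^{2/9}$. Thus $\mathbb E|A_L(p)|\ll HL^{-1/2}+o(H)$, and summing over $L$ gives
\[
\limsup_{X\to\infty}\mathbb E|A(p)|\ll\mathcal L^{-1/2}.
\]
The implied constant does not depend on $Z$, and $\mathcal L\to\infty$ with $Z$. The theorem follows.

\subsection{The proof of Proposition \ref{prop:roots}}
Let $K(h;p)$ be the sum over the roots $\nu$ when $p$ divides neither $h$ nor the leading coefficient of $f$, and let it be zero otherwise. The omitted primes change each inner sum by $O(\log H)$. For $p$ not dividing the leading coefficient and $t\in\F_p$,
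\[
\lambda(t;p)=\sqrt p\;\mathbf 1_{f(t)=0}+O(p^{-1/2}).
\]
For $t=j/q$, the first term occurs only at primes dividing the nonzero integer $q^{\deg f}f(j/q)$. Therefore
\[
\sum_{p\le x}|\lambda(t;p)|\log p\ll x^{1/2}\log(2\|t\|).
\]
Also $\lambda(0;p)$ is bounded, since $f(0)\neq0$. So $K$ is regular with $T=\{0\}$ and $r(t,\chi)=0$, and Proposition \ref{prop:analytic} applies.

\end{document}
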